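\documentclass{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cro}{crossing}
\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\tp}{triple}
\DeclareMathOperator{\bal}{bal}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand\av[1]{\langle #1\rangle}

\title[Permutations on surfaces]{Permutations on surfaces and the genus expansion of the PASEP partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

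\begin{document}

\begin{abstract}
The partition function of the PASEP counts permutations by crossings and weak excedances. The number of crossings is the least number of triple points in a triple crossing diagram of the permutation in a disk. We solve the corresponding enumeration problem on every bordered oriented surface of negative Euler characteristic. The generating functions satisfy a discrete version of Mirzakhani's recursion, whose kernel comes from the reciprocal of the Al-Salam--Chihara weight of the PASEP. The answer for the disk therefore determines the answer in every genus. As a consequence, the generating functions are polynomials in the Taylor coefficients of one theta quotient, and the asymptotic counts are proportional to Weil--Petersson volumes.
\end{abstract}

\maketitle

\section{Introduction}

The hopping rate $q$ of the \emph{partially asymmetric simple exclusion process} (PASEP) counts crossings in arc diagrams. For one species of particles this goes back to \cite{Corteel,SW}. Corteel, Kim, Mandelshtam, and Nadeau \cite{CKMN} recently proved it for two species, through a bijection between rhombic alternative tableaux and assembl\'ees. With one species, $\ell-1$ sites, fugacity $s^2$, and both boundary rates equal to $1$, the partition function is, up to a power of $s$,
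\[
Z(\ell)=\sum_{w\in S_\ell}q^{\cro(w)}s^{2\wex(w)-\ell-1}.
\]
Its coefficients in $s$ are the $q$-Eulerian polynomials from Williams's enumeration of positroid cells \cite{Williams}. It is also a moment of Al-Salam--Chihara polynomials \cite{KSZ}. To state this, put
\begin{align}
x(z)&=\frac{z+z^{-1}+s+s^{-1}}{1-q},\notag\\
\kappa(z)=\sum_{m\in\ZZ}\kappa_mz^m&=(z+z^{-1}+s+s^{-1})\prod_{j\ge1}
\frac{(1+q^jsz)(1+q^js/z)(1+q^jz/s)(1+q^j/(sz))}{(1-q^j)^2(1-q^jz^2)(1-q^jz^{-2})}.\label{eq:kappa}
\end{align}
Then, for $0<q<s<1/q$,
\begin{equation}\label{eq:disk}
Z(\ell)=\frac2\pi\int_0^\pi x(e^{i\theta})^\ell\,\frac{\sin^2\theta}{\kappa(e^{i\theta})}\,d\theta .
\end{equation}

Postnikov \cite{Postnikov} and D.~Thurston \cite{Thurston} gave these objects a topological meaning. A permutation is a system of oriented strands in a disk. It can be drawn so that strands meet only three at a time, with alternating orientations. Such \emph{triple diagrams} encode plabic graphs, and $\cro(w)$ is the least number of triple points in a triple diagram of $w$.

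This description makes sense on any oriented surface. Take a surface of genus $g$ with $n\ge1$ boundary components, with $\ell_i\ge1$ sources and $\ell_i$ sinks alternating along the $i$th component. A \emph{permutation} $w$ on this surface is a homotopy class of strands, made of arcs from the sources to the sinks and of primitive closed curves, subject to one homological condition. Let $\tp(w)$ be the least number of triple points in a triple diagram of $w$, and let $\bal(w)$ be the number of black faces minus the number of white faces in such a minimal diagram. We consider
\[
Z_g(\ell_1,\dots,\ell_n)=\sum_{w}q^{\tp(w)}s^{\bal(w)},
\]
where $w$ runs over the permutations that fill the surface, up to homeomorphisms fixing the boundary. The precise definitions are in Section~\ref{sec:prelim}.

In this paper we determine all of these series. The answer involves only the two functions $x$ and $\kappa$ that appear in \eqref{eq:disk}. For integers $j,L,b$, let
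\[
H(j)=\sum_{i\ge1}i\,\kappa_{j-2i},\qquad K(L,b)=H(L-b)-H(-L-b).
\]
For positive integers $L_i$, define $N_{g,n}(L_1,\dots,L_n)$ by $N_{0,1}=N_{0,2}=N_{-1,n}=0$,
\begin{equation}\label{eq:base}
N_{0,3}(L_1,L_2,L_3)=\sum_{m\equiv L_1+L_2+L_3\ (\mathrm{mod}\ 2)}\kappa_m,\qquad
L\,N_{1,1}(L)=\sum_{a\ge1}a\,K(L,2a),
\end{equation}
and, for $2g-2+n\ge2$ and $S=\{2,\dots,n\}$,
\begin{multline}\label{eq:rec}
L_1N_{g,n}(L_1,L_S)=\sum_{j\in S}\sum_{a\ge1}a\bigl(K(L_1,a-L_j)+K(L_1,a+L_j)\bigr)N_{g,n-1}(a,L_{S\setminus j})\\
+\sum_{a,b\ge1}ab\,K(L_1,a+b)\Bigl(N_{g-1,n+1}(a,b,L_S)+\sum_{\substack{g'+g''=g\\ I\sqcup I'=S}}N_{g',|I|+1}(a,L_I)\,N_{g'',|I'|+1}(b,L_{I'})\Bigr).
\end{multline}
These sums converge as formal power series in $q$. Our main result is the following.

\begin{thm}\label{thm:main}
If $2g-2+n>0$, then
\[
Z_g(\ell_1,\dots,\ell_n)=\sum_{L_1=1}^{\ell_1}\cdots\sum_{L_n=1}^{\ell_n}N_{g,n}(L_1,\dots,L_n)\prod_{i=1}^nL_i\,[z^{L_i}]\,x(z)^{\ell_i}.
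\]
\end{thm}

For example, on a torus with one source and one sink,
\[
Z_1(1)=\frac1{16(1-q)}\sum_{m\text{ odd}}(m^2-1)\kappa_m=q+(s^2+11+s^{-2})q^2+\cdots.
\]
There is a formula of this kind on every surface. Let $\mu_j^\pm=\sum_m(\pm1)^mm^j\kappa_m$, which is the $j$th derivative of $\kappa(\pm e^t)$ at $t=0$. Let $p_r(k)$ be the number of $r$-colored partitions of $k$. Let $V_{g,n}$ be the Weil--Petersson volume of the moduli space $\mathcal M_{g,n}$, normalized so that $V_{0,3}=1$ and $V_{1,1}=\pi^2/12$.

\begin{thm}\label{thm:WP}
Let $h=2g-2+n>0$, $d=6g-6+2n$, and $|\ell|=\ell_1+\dots+\ell_n$.
\begin{enumerate}
\item The series $(1-q)^{|\ell|}Z_g(\ell_1,\dots,\ell_n)$ is a homogeneous polynomial of degree $h$ in $\mu_0^\pm,\mu_2^\pm,\dots,\mu_d^\pm$ with rational coefficients.
\item As $k\to\infty$, the number of filling permutations $w$ with $\tp(w)=k$, up to homeomorphisms fixing the boundary, is asymptotic to
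\[
\pi^h\,V_{g,n}\,\Bigl(\frac{k}{\pi^2h}\Bigr)^{(h+d+|\ell|)/2}p_{6h}(k)\,\prod_{i=1}^n\frac{\ell_i}2\binom{2\ell_i}{\ell_i}.
\]
\end{enumerate}
\end{thm}

Minimal diagrams have been studied on the torus by Goncharov and Kenyon \cite{GK} and by Galashin and George \cite{GG}, and Goncharov \cite{Goncharov} studied special families on general surfaces. To our knowledge they have not been enumerated in negative Euler characteristic, except when there are no triple points. That is the case $q=0$ of Theorem~\ref{thm:main}. It counts bicolored maps, whose topological recursion is due to Kazarian and Zograf \cite{KZ}.

Equation \eqref{eq:rec} has the shape of the recursions of Mirzakhani \cite{Mirzakhani} and Norbury \cite{Norbury}. It is an instance of the discrete form of topological recursion that Giacchetto, Maity, and Mazenc \cite[Theorem~A]{GMM} derived for one-cut matrix models, with the spectral density taken to be the weight in \eqref{eq:disk}. In this sense the series $Z_g$ form the genus expansion of the PASEP partition function. For the $q$-Hermite weight, the same recursion gives Okuyama's discrete volumes \cite{Okuyama}, whose Weil--Petersson limit is studied in \cite{DN,GMM}. There the recursion comes from a matrix integral or serves as a definition. Here we derive it from a counting problem, by following Mirzakhani's method with permutations in place of hyperbolic metrics. The main work is to find exact substitutes for the Fenchel--Nielsen volume form and for the hyperbolic trigonometry of a pair of pants. We do not treat closed surfaces, general boundary rates, or light particles.

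The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the known results that we need. In Section~\ref{sec:structure}, we show that $\tp(w)$ and $\bal(w)$ can be read from any drawing of $w$ in minimal position. In Section~\ref{sec:tracks}, we count strands that run along a train track. In Section~\ref{sec:pants}, we use this count to cut a permutation along a pants decomposition and to evaluate the contribution of one pair of pants. We prove Theorem~\ref{thm:main} in Section~\ref{sec:rec} and Theorem~\ref{thm:WP} in Section~\ref{sec:WP}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix the terminology and record two known facts. We write $(u)_m=\prod_{j=0}^{m-1}(1-uq^j)$ and $\qbin{m}{j}=(q)_m/((q)_j(q)_{m-j})$.

\subsection{Permutations on a surface}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n\ge1$ boundary components. The $i$th component carries $2\ell_i\ge2$ marked points, which are alternately \emph{sources} and \emph{sinks}. The boundary intervals between them are alternately black and white, so that a path leaving a source has a black interval on its left. Let $\Mod(\Sigma)$ be the group of isotopy classes of homeomorphisms that fix the boundary pointwise.

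Consider a system of \emph{strands} consisting of
\begin{itemize}
\item oriented arcs that match the sources bijectively with the sinks, each taken up to homotopy fixing its endpoints, and
\item a finite multiset of oriented closed curves, each taken up to free homotopy, and each \emph{primitive}, that is, neither contractible nor a proper power.
\end{itemize}
The \emph{faces} of a representative of this system are the components of its complement. A \emph{level function} assigns an integer $\nu(F)$ to each face $F$, so that the level on the left of a strand is one more than the level on its right, and so that the level is $1$ along the black intervals and $0$ along the white ones. It is unique. It exists if and only if the strands and the black intervals form a null-homologous cycle, so its existence does not depend on the representative.

\begin{defn}
A \emph{permutation on $\Sigma$} is a system of strands $w$ that has a level function. For a noncontractible simple closed curve $\alpha$, let $a_\alpha(w)$ be half the geometric intersection number of $\alpha$ and $w$. We say that $w$ is \emph{filling} if $a_\alpha(w)>0$ for all such $\alpha$, including those parallel to the boundary.
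\end{defn}

Because of the level function, $w$ crosses $\alpha$ exactly $a_\alpha(w)$ times in each direction when they are in minimal position.

A \emph{drawing} of $w$ is a smooth immersed representative whose multiple points are transverse double points. It is \emph{taut} if, in the universal cover, the lifts of the strands are embedded and any two of them cross at most once. Taut drawings exist: take geodesics for a hyperbolic metric with strictly convex boundary, separate the closed geodesics that coincide, and perturb.

\subsection{Triple diagrams}

\begin{defn}
A \emph{triple diagram} of $w$ is a smooth immersed representative whose multiple points are transverse triple points and whose faces have level $1$ (\emph{black}) or $0$ (\emph{white}). It is \emph{minimal} if it has the least possible number of triple points, and we denote this number by $\tp(w)$. For a minimal diagram we put
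\[
\bal(w)=\sum_{F\text{ black}}\chi(F)-\sum_{F\text{ white}}\chi(F),\qquad \wt(w)=q^{\tp(w)}s^{\bal(w)}.
\]
\end{defn}

Theorem~\ref{thm:taut} will show that these statistics are well defined. If $w$ is filling, all faces are disks. The series $Z_g(\ell_1,\dots,\ell_n)$ is the sum of $\wt(w)$ over the $\Mod(\Sigma)$-orbits of filling permutations.

In a disk, a base point on the boundary orders the marked points linearly. Two arcs are \emph{linked} if their endpoints alternate, and \emph{co-oriented} if both go forward or both go backward.

\begin{thm}[Thurston \cite{Thurston}]\label{thm:Thurston}
Every permutation $w$ on a disk has a triple diagram. For any base point, $\tp(w)$ is the number of linked co-oriented pairs of arcs. In a minimal diagram no strand crosses itself.
\end{thm}

\begin{example}
In the arc diagram of $w\in S_\ell$, replace each vertex by a source followed by a sink. The linked pairs of forward arcs are the upper crossings of \cite{Corteel,CKMN}, and the linked pairs of backward arcs are the lower crossings. Thus $\tp(w)=\cro(w)$.
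\end{example}

From now on we assume that $2g-2+n>0$.

\subsection{A $q$-series identity}

For $j\in\ZZ$, define
\[
\Phi(j)=(q)_\infty\sum_{u,v\ge0,\ u-v=j}\frac{u\,q^{uv}}{(q)_u(q)_v},
\]
and put $\Phi(j)=0$ for $j\notin\ZZ$. For $c,c'\in\ZZ$, let $W(c,c')=(q)_\infty^{-6}\,q^{\binom c2+\binom{c'}2}s^{1-c-c'}$.

\begin{lemma}\label{lem:H}
Let $E_j=\sum_{m\equiv j}\kappa_m$, where congruences are modulo $2$. Then
\[
E_j=\sum_{c'-c\equiv j}W(c,c'),\qquad H(j)=\sum_{c,c'}W(c,c')\,\Phi\Bigl(\frac{j+c'-c}2\Bigr),\qquad K(L,b)+K(L,-b)=L\,E_{L+b}.
\]
\end{lemma}

\begin{proof}
Since $\binom{u-v}2+uv=\binom u2+\binom{v+1}2$, Euler's expansion gives
\[
\sum_{u,v\ge0}y^uz^{u-v}q^{\binom{u-v}2}\frac{q^{uv}}{(q)_u(q)_v}=(-yz)_\infty(-q/z)_\infty .
\]
At $y=1$ the right side is $(q)_\infty^{-1}\sum_jq^{\binom j2}z^j$, by the triple product identity. Hence $\sum_{u-v=j}q^{uv}/((q)_u(q)_v)=1/(q)_\infty$, and so $\Phi(j)-\Phi(-j)=j$. Differentiating at $y=1$ multiplies the right side by $\sum_{m\ge1}(-1)^{m-1}z^m/(1-q^m)$. Therefore
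\[
\Phi(j)=\sum_{m\ge1}(-1)^{m-1}\frac{q^{\binom{m+1}2-mj}}{1-q^m}.
\]
The second difference $\Phi(j+1)-2\Phi(j)+\Phi(j-1)$ is even in $j$, so it equals $\sum_{m\ge1}(-1)^{m-1}q^{\binom m2+m|j|}(1-q^m)$. By the classical expansion of the crank generating function \cite{Garvan}, this is the coefficient of $z^{2j}$ in $C(z)=(q)_\infty^2/((qz^2)_\infty(qz^{-2})_\infty)$. As $\Phi(j)\to0$ when $j\to-\infty$, we obtain $\sum_{j\in\ZZ}\Phi(j)z^{2j}=C(z)\sum_{i\ge1}iz^{2i}$.

The triple product identity also turns \eqref{eq:kappa} into
\begin{equation}\label{eq:theta}
\kappa(z)=C(z)\sum_{c,c'}W(c,c')z^{c'-c}.
\end{equation}
This gives the formula for $H$, and also the one for $E_j$ because $C(\pm1)=1$. Since $W$ is symmetric, $H(j)-H(-j)=jE_j/2$, which gives the last formula.
\end{proof}

\section{The structure of minimal triple diagrams}\label{sec:structure}

Minimal triple diagrams are hard to cut along closed curves. In this section we replace them by taut drawings, whose faces may have any level.

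\subsection{Two statistics on drawings}

Choose a Riemannian metric in which the strands meet the boundary at right angles. The \emph{Euler measure} of a region $F$ with corners of interior angles $\theta_1,\theta_2,\dots$ is
\[
e(F)=\chi(F)-\sum_i\frac{\pi-\theta_i}{2\pi}.
\]
By the Gauss--Bonnet formula it is additive under subdivision. At a double point $p$, let $\vartheta_p$ be the angle between the two outgoing branches.

\begin{defn}
For a drawing $G$, define
\begin{equation}\label{eq:JB}
J(G)=\sum_p\Bigl(1-\frac{\vartheta_p}\pi\Bigr)-\sum_Fe(F)\,\nu(F)(\nu(F)-1),\qquad B(G)=\sum_Fe(F)\,(2\nu(F)-1).
\end{equation}
\end{defn}

The first expression is a variant of Viro's formula \cite{Viro} for Arnold's invariant $J^+$. Around $p$, the two corners of angle $\vartheta_p$ have a common level $\nu_p$, and the other two have levels $\nu_p\pm1$. Collecting the corner terms gives
\begin{align*}
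J(G)&=\sum_p\bigl(1+\nu_p(\nu_p-1)\bigr)-\sum_F\chi(F)\,\nu(F)(\nu(F)-1),\\
B(G)&=\sum_F\chi(F)(2\nu(F)-1)-\sum_p(2\nu_p-1).
\end{align*}
Thus $J$ and $B$ do not depend on the angles.

\begin{example}\label{ex:perturb}
Perturb a triple diagram into a drawing. Each triple point becomes either a triangle of level $2$ whose vertices have $\nu_p=1$, or a triangle of level $-1$ whose vertices have $\nu_p=0$. Hence $J$ is the number of triple points, and $B=\sum_{\text{black}}\chi(F)-\sum_{\text{white}}\chi(F)$.
\end{example}

A \emph{track} is a finite graph $\tau$ smoothly immersed in the surface, with two kinds of vertices. Those of degree $1$ lie on the boundary. At those of degree $3$, the \emph{switches}, the edges are tangent, with two on one side and one on the other. Edges may cross transversally, and circles without vertices are allowed. A \emph{train path} is a smooth oriented immersed path in $\tau$.

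A drawing $G$ \emph{runs along} $\tau$ if its strands are small normal displacements of train paths, and its combinatorial type does not change as the displacements are scaled down to zero. A double point of $G$ is then \emph{transversal} if it comes from a crossing of two edges. Otherwise it is \emph{parallel} or \emph{antiparallel}, according to the directions of the two strands. Let $\pa(G)$ be the number of parallel double points.

\begin{lemma}\label{lem:squeeze}
If $G$ runs along $\tau$, then
\[
J(G)=\pa(G)+\sum_{p\ \mathrm{transversal}}\Bigl(1-\frac{\vartheta_p}\pi\Bigr)-\sum_Re(R)\,\nu(R)(\nu(R)-1),\qquad B(G)=\sum_Re(R)(2\nu(R)-1).
\]
Here $R$ runs over the complementary regions of $\tau$, and all angles are measured on $\tau$, so that a cusp has angle $0$.
\end{lemma}

\begin{proof}
Let $f$ be a function on $\ZZ$. By the Gauss--Bonnet formula, $2\pi\sum_Fe(F)f(\nu(F))$ is a sum of curvature integrals. The Gaussian curvature and the geodesic curvature of the boundary are weighted by $f(\nu)$, and the geodesic curvature of each strand is weighted by the jump of $f(\nu)$ across it. Scale the displacements to zero. Along an edge of $\tau$ the jumps telescope, so the limit is $2\pi\sum_Re(R)f(\nu(R))$. The angle $\vartheta_p$ tends to $0$ at a parallel double point and to $\pi$ at an antiparallel one.
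\end{proof}

\subsection{Cutting along a triangulation}

Fix a triangulation of $\Sigma$ with exactly one vertex in each white interval and no other vertices. Each boundary side then contains one source and one sink. The sides cut a generic representative of $w$ into \emph{segments}. A \emph{return} is a segment with both ends on the same side of its triangle. It is \emph{innermost} if no other segment of the triangle has both ends between these two points. A representative is \emph{tight} if it has no return on an interior side.

\begin{lemma}\label{lem:tight}
Every taut drawing is isotopic to a tight one.
\end{lemma}

\begin{proof}
Segments in a triangle are embedded and cross at most once. Hence an innermost return crosses exactly the segments that end between its endpoints. Pushing it across the side removes two intersections with the triangulation.
\end{proof}

The same proof applies to any system of disjoint arcs that cuts a surface into disks.

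In a tight representative each strand follows the unique reduced path of the dual graph in its homotopy class. A return on a boundary side is a whole arc going around a black interval. We call it \emph{trivial}; it is linked with no other segment. For a triangle $t$, we define the following numbers.
\begin{itemize}
\item $r_t$ is the number of trivial arcs in $t$.
\item $c_t$ is the sum of the level jumps across the segments that cut off one corner of $t$, taken in the direction away from that corner. The three corners give the same value, because all vertices have level $0$.
\item $P_t$ is the number of linked pairs of segments that enter $t$ through the same side or leave it through the same side.
\end{itemize}
The numbers $r_t$ and $c_t$ depend only on $w$.

Put $A(G)=\sum_Fe(F)\nu(F)$, so that $B(G)=2A(G)-\chi(\Sigma)$. Let the strands cross the sides at right angles. Then $J(G)$ and $A(G)$ are the sums of the corresponding quantities $J_t$ and $A_t$ for the triangles. Faces of level $0$ do not contribute to them, so the angles at the vertices play no role.

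\begin{lemma}\label{lem:triangle}
Let $t$ be a triangle of a tight drawing.
\begin{enumerate}
\item If the segments in $t$ are embedded, then $A_t=(r_t-c_t)/2$. If moreover any two of them cross at most once, then $J_t=P_t+\binom{c_t}2$.
\item If only the levels $0$ and $1$ occur along the boundary of $t$, then the segments form a permutation $w_t$ on the disk $t$ with $\tp(w_t)=P_t+\binom{c_t}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take all crossing angles to be right angles. Up to a constant, $\nu$ is the sum of the indicator functions of the half-disks on the left of the segments. By additivity of $e$, the number $A_t$ is determined by the Euler measures of these half-disks. Similarly, $J_t$ is determined by those of their pairwise intersections and by the number of crossings. Under the stated hypotheses, both numbers therefore depend only on the matching of the endpoints.

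We may thus redraw the segments. Draw each trivial arc around a small half-disk of level $1$, which contributes $1/2$ to $A_t$ and nothing to $J_t$. Draw the other segments along the track made of a central triangle with three cusps and of three stems joining the cusps to the sides. On each edge of the central triangle, order the segments as on one of the two sides that they join. On each stem, realize the required reordering with the fewest crossings. Then two segments cross once if they are linked and not at all otherwise, and $P_t$ of the crossings are parallel. The central region has level $c_t$ and Euler measure $-1/2$, and the three outer regions have level $0$. The claim follows from Lemma~\ref{lem:squeeze}.

(2) We may discard the trivial arcs. Put the base point at a corner, and let $X,Y,Z$ be the sides in order. The pairs counted by Theorem~\ref{thm:Thurston} and by $P_t$ are the same, except when one segment joins $Y$ and $X$ and the other joins $Y$ and $Z$. Number the endpoints on $Y$ by $1,2,\dots$, so that the level jumps by $\epsilon_i=(-1)^{i-1}$ at $i$. Let $I$ be the set of those joined to $X$, so that $c_t=\sum_{j\in I}\epsilon_j$. The segments at $j\in I$ and $i\notin I$ are linked if and only if $i<j$. In that case they are counted by Theorem~\ref{thm:Thurston} if $\epsilon_i\epsilon_j=-1$, and by $P_t$ if $\epsilon_i\epsilon_j=1$. Hence
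\[
\tp(w_t)-P_t=-\sum_{j\in I}\epsilon_j\sum_{i<j}\epsilon_i+\sum_{i,j\in I,\ i<j}\epsilon_i\epsilon_j=\frac{|I|-c_t}2+\frac{c_t^2-|I|}2=\binom{c_t}2.\qedhere
\]
\end{proof}

The following theorem is the goal of this section.

\begin{thm}\label{thm:taut}
Every permutation $w$ on $\Sigma$ has a triple diagram, and $\bal(w)$ does not depend on the choice of a minimal one. For every taut drawing $G$ of $w$,
\[
\tp(w)=J(G),\qquad \bal(w)=B(G).
\]
\end{thm}

\begin{proof}
In a tight representative, consider two lifts of strands that cross a common side in the same direction. Either they are parallel copies of one closed strand, or they come together in one triangle and separate in a later one. In the second case, the number of triangles in which their segments are linked is odd if and only if the two lifts have exchanged their left and right positions on the way. Let $P(w)$ be the number of such exchanging pairs, up to deck transformations. It depends only on $w$. We have
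\begin{equation}\label{eq:P}
\sum_tP_t\ge P(w),
\end{equation}
with equality if no two lifts crossing a common side in the same direction are linked in more than one triangle. Put
\[
J_0=P(w)+\sum_t\binom{c_t}2,\qquad B_0=\sum_t(r_t-c_t)-\chi(\Sigma).
\]
By Lemmas~\ref{lem:tight} and~\ref{lem:triangle}(1), every taut drawing has $J=J_0$ and $B=B_0$.

We now construct a triple diagram with $J_0$ triple points. For each interior side and each direction of crossing, order the passages of the reduced paths from left to right by their futures: of two passages, the one that turns left when they first separate comes first. Parallel copies of a closed strand are kept in a fixed order. The two directions have equally many passages, because both ends of the side have level $0$. We can therefore interleave them so that the levels along the side are $0,1,0,\dots,1,0$. Fill each triangle with a minimal triple diagram of the resulting matching. Two lifts running together can be linked only in the triangle where they come together, so \eqref{eq:P} is an equality. By Lemma~\ref{lem:triangle}(2) there are $J_0$ triple points.

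Finally, let $T$ be any minimal triple diagram of $w$. It has no contractible closed strand, so its restriction to a triangle is a triple diagram of a permutation on a disk. This restriction is minimal, and hence its strands are embedded. Replacing it by another minimal diagram of the same matching keeps the number of triple points. It also keeps the value of $B$ on the perturbed diagram, by the first paragraph of the proof of Lemma~\ref{lem:triangle}.

Suppose that $T$ has an innermost return $\rho$ on an interior side, with $2m$ endpoints between its ends. Put the base point just before the first end of $\rho$. Then $\rho$ is linked with the $2m$ corresponding segments and co-oriented with exactly $m$ of them. Draw $\rho$ close to the side, so that it meets these segments in $m$ consecutive pairs, each pair in one triple point. The two segments of a pair are exchanged, and they are not co-oriented. The matching that remains to be drawn therefore has exactly $m$ fewer linked co-oriented pairs. By Theorem~\ref{thm:Thurston}, the picture extends to a minimal diagram in the triangle. After this replacement we push $\rho$ and its $m$ triple points across the side, which removes two intersections with the triangulation.

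We may thus assume that $T$ is tight. By Lemma~\ref{lem:triangle}(2) and \eqref{eq:P}, it has at least $J_0$ triple points. By Lemma~\ref{lem:triangle}(1) and Example~\ref{ex:perturb}, it gives $\bal(w)=B_0$.
\end{proof}

\section{Counting strands on a track}\label{sec:tracks}

In this section we count systems of train paths by their parallel crossings. Counting curves on a track with large weights was used by Erlandsson and Souto \cite{ES} for a fixed number of self-intersections. In our oriented setting there is an exact product formula.

Let $\tau$ be a track whose vertices of degree $1$ are the marked points. We call the edges at these vertices \emph{legs}. Replace each edge by two opposite directed edges. Each switch then gives a \emph{merge}, which has a left and a right input, and a \emph{split}, which has a left and a right output. A \emph{flow} $\phi$ assigns nonnegative integers to the directed edges and is conserved at each merge and each split. On a leg it is $1$ in the direction prescribed by the marked point and $0$ in the other direction.

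\begin{defn}
A \emph{configuration} $C$ with flow $\phi$ is a multiset of primitive closed train paths and of train paths from sources to sinks that uses each directed edge $e$ exactly $\phi(e)$ times. Let $\pa(C)$ be the number of pairs of passages through the left and right inputs of one merge such that, when they next separate, the one that came from the left goes to the right.
\end{defn}

The next lemma adapts the bijection of Gessel and Reutenauer \cite{GR} between words and multisets of primitive necklaces.

\begin{lemma}\label{lem:GR}
Let $l_v$ and $r_v$ be the flows on the inputs of a merge $v$. Then the sum over configurations with flow $\phi$ is
\[
\sum_Cq^{\pa(C)}=\prod_{v}\qbin{l_v+r_v}{l_v}.
\]
Suppose that the output of a merge $v_0$ leads directly to a split with output flows $l'$ and $r'$. Restrict the sum to configurations in which $u$ passages go from the left input of $v_0$ to the right output of the split, and $u'$ go from the right input to the left output, where $u-u'=l_{v_0}-l'$. Then the factor of $v_0$ is replaced by $q^{uu'}\qbin{r'}{u}\qbin{l'}{u'}$.
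\end{lemma}

\begin{proof}
Order the passages along each directed edge by their futures, with left before right. Two passages with the same future belong to copies of one closed path, so they also have the same past. At a merge $v$, listing the inputs of the passages in this order therefore gives a well-defined word with $l_v$ letters $\mathsf L$ and $r_v$ letters $\mathsf R$. The statistic $\pa(C)$ is the total number of pairs in which an $\mathsf R$ precedes an $\mathsf L$.

Conversely, choose such a word at each merge and put $\phi(e)$ ordered slots on each directed edge $e$. At a merge, shuffle the two inputs according to the word. At a split, send the first slots to the left and the others to the right. These maps preserve the order of two slots as long as they stay together, so the slots on each edge are sorted by their futures. The closed paths obtained are primitive. Indeed, for a proper power, travelling one period would be a nontrivial order-preserving permutation of a finite set of slots. The two constructions are inverse to each other, and both formulas follow by counting words by inversions.
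\end{proof}

\begin{lemma}\label{lem:carried}
Suppose that, in the universal cover of $\Sigma$, the lifts of the paths of $C$ are embedded and any two of them meet in a connected or empty set. Then $C$ has a taut drawing $G$ that runs along $\tau$, and $\pa(G)=\pa(C)$.
\end{lemma}

\begin{proof}
On a component of $\tau$ without switches, draw the strands disjointly. Thicken the rest of the abstract graph $\tau$ to a surface, cut into disks by one arc across each edge. By Lemma~\ref{lem:tight}, $C$ has a taut drawing in this surface that is tight with respect to these arcs. Keep the order of the strands on each arc, and redraw the segments in each disk along the track, so that only linked segments cross and each linked pair crosses once. Map the result to $\Sigma$.

Two lifts that meet at a transverse crossing of edges meet nowhere else, so they cross once. Two lifts that share an interval cross at most once along it. They do cross exactly when they exchange sides between its two ends. This proves both claims.
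\end{proof}

\section{Decomposition into pairs of pants}\label{sec:pants}

In this section we show that, up to Dehn twists, the generating function factors over any pants decomposition. We then compute the factors that we need. Until they are shown to be finite, sums of monomials are allowed to have coefficients in $[0,\infty]$.

We will use the following elementary fact twice.

\begin{lemma}\label{lem:limit}
Let commuting bijections $T_1,\dots,T_r$ act on a set $X$. Let $X^+\subseteq X$ meet every orbit and satisfy $T_iX^+\subseteq X^+$. Suppose that $t\colon X^+\to\ZZ^r$ is such that $T_i$ increases $t_i$ by a positive integer $a_i$ and fixes the other coordinates. Then $\ZZ^r$ acts freely. Moreover, each orbit has at most one element of $X^+$ with $t\in\prod_i[M,M+a_i)$, and the set of orbits that have one increases to the set of all orbits as $M\to\infty$.
\end{lemma}

\begin{proof}
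If $y$ and $T^my$ lie in $X^+$, they have a common image under nonnegative powers of the $T_i$. Hence $t_i(T^my)=t_i(y)+m_ia_i$, and all the claims follow.
\end{proof}

\subsection{The gluing formula}

View $\Sigma$ as a hyperbolic surface $\Sigma^\circ$ with geodesic boundary, with a collar attached to each boundary component. Let $\mathcal P$ be a geodesic pants decomposition of $\Sigma^\circ$, in which we include the $n$ boundary curves. The boundary curves of a pair of pants are its \emph{cuffs}. An \emph{orthogeodesic} is a geodesic segment perpendicular to the boundary at both ends. The lifts of the curves of $\mathcal P$ are called \emph{walls}.

Twisting the metric slightly along $\mathcal P$ does not change the pants. We may therefore assume that orthogeodesics arriving from the two sides of a curve never share a foot. Join the marked points to $\partial\Sigma^\circ$ by disjoint legs in the collars, avoiding all feet.

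Every strand has a unique \emph{normal form}. A lift of it crosses only the walls that separate its ends. It goes from each of these walls to the next along their common perpendicular, and it travels along a wall from one foot to the next. An arc begins and ends with a leg. A strand that crosses no wall is either a closed geodesic, or an arc made of two legs and a path along $\partial\Sigma^\circ$.

\begin{defn}
A \emph{local datum} $\delta$ on a pair of pants $P$ is a finite multiset of oriented orthogeodesics and oriented primitive closed geodesics in the interior of $P$, together with an integer function $\nu$ on the complementary regions whose jumps are prescribed by this multiset. Its \emph{size} is $(a_1,a_2,a_3)$, where $a_i$ orthogeodesics start on the $i$th cuff. Its weight is
\[
\omega(\delta)=\frac{q^{J(\delta)}s^{B(\delta)}}{\prod_\rho(q)_{m_\rho}},
\]
where $m_\rho$ is the multiplicity of the oriented orthogeodesic $\rho$. Here $J(\delta)$ and $B(\delta)$ are given by \eqref{eq:JB}, with $p$ running over the transverse crossings counted with multiplicity. For a nonnegative function $f$ of the multiset, put $\av f=\sum_\delta\omega(\delta)f(\delta)$, where the sum is over the local data of a given size.
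\end{defn}

Because $\nu$ exists, $a_i$ orthogeodesics also end on the $i$th cuff. The normal form of a permutation $w$ induces a local datum $w|_P$ on each pair of pants. This datum is unchanged by a Dehn twist along a curve of $\mathcal P$, since $w$ crosses that curve equally often in both directions.

\begin{prop}\label{prop:glue}
Fix positive integers $a_\alpha$ for $\alpha\in\mathcal P$, and let $L_1,\dots,L_n$ be those of the boundary curves. The Dehn twists along $\mathcal P$ act freely on the permutations with $a_\alpha(w)=a_\alpha$ for all $\alpha$, and the sum over their orbits is
\[
\sum_{w}\wt(w)\prod_Pf_P(w|_P)=\prod_{i=1}^n[z^{L_i}]x(z)^{\ell_i}\prod_{\alpha\in\mathcal P}a_\alpha\prod_P\av{f_P}.
\]
\end{prop}

\begin{proof}
Consider an arc that crosses no wall. When it is followed inward from its two marked points, it turns left on reaching $\partial\Sigma^\circ$ from one of them and right from the other. Let $U$ be the set of marked points of the second kind. It has $\ell_i-L_i$ elements on the $i$th boundary component. We fix $U$ and the local data $\delta_P=w|_P$, and count the orbits of such $w$.

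Form a track $\tau$ from the curves of $\mathcal P$, the legs, and the geodesics that occur in the $\delta_P$. Bend each orthogeodesic and each leg near its foot, so that it turns left on arriving at the curve of $\mathcal P$. The legs of $U$ are an exception and turn right. The train paths are exactly the normal forms that respect these turns. In particular, a leg of $U$ can be used only by an arc that crosses no wall. After enough left twists, every strand turns left at every wall it crosses. Hence every orbit contains a configuration on $\tau$, and left twists take configurations to configurations.

The flow is prescribed except on the curves $\alpha\in\mathcal P$. On each of the two directed copies of $\alpha$, the total inflow equals the total outflow, so the flow is determined up to an additive constant. The difference of the two constants is fixed by the requirement that the net flow be the difference of the levels on the two sides of $\alpha$. This requirement holds all along $\alpha$ once it holds at one point. One integer parameter $t_\alpha$ remains, and the left twist increases it by $a_\alpha$. Every configuration with such a flow is a permutation with the given $U$ and $\delta_P$. Thus Lemma~\ref{lem:limit} applies.

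We check the hypothesis of Lemma~\ref{lem:carried}. Lifts of normal forms are embedded. Two lifts that touch two common walls coincide between them, and each lift meets a wall in an interval. Beyond their last common wall, two lifts follow distinct perpendiculars to that wall. These are disjoint and lead to different walls. Two lifts with no common wall visit at most one common lifted pair of pants, where they are geodesics. In all cases the intersection is connected or empty.

We can now compute $\wt(w)$ from Theorem~\ref{thm:taut} and Lemma~\ref{lem:squeeze}. Inside a pair of pants, bending replaces the two right angles at the ends of each interval of a cuff by the angles $0$ and $\pi$. This preserves Euler measures. The regions in the collars have level $0$ or $1$, and their Euler measures add up to $0$. Hence
\[
\wt(w)=q^{\pa(C)}\,s^{b(U)}\prod_Pq^{J(\delta_P)}s^{B(\delta_P)},\qquad b(U)=2\sum_{R\text{ black, in a collar}}e(R).
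\]
As all $t_\alpha\to\infty$, the factor in Lemma~\ref{lem:GR} tends to $1/(q)_{m_\rho}$ at the end of an oriented orthogeodesic $\rho$, and to $1/(1-q)$ at the leg of a source. There are no other nontrivial factors. The box in Lemma~\ref{lem:limit} contributes the factor $\prod_\alpha a_\alpha$.

It remains to sum over $U$. A black region of a collar has two right angles. It has one cusp if its two legs turn the same way, and zero or two cusps in the two other cases. Let $z$ record one minus the number of its legs in $U$. The four cases then contribute $z$, $z^{-1}$, $s$, and $s^{-1}$. Together with the factors $1/(1-q)$, the $i$th boundary component contributes $[z^{L_i}]x(z)^{\ell_i}$.
\end{proof}

\subsection{The contribution of a pair of pants}

The \emph{seam} between two distinct cuffs is the unique simple orthogeodesic joining them. Let $m_{ij}$ be the multiplicity of the seam oriented from cuff $i$ to cuff $j$.

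\begin{prop}\label{prop:pants}
For local data of size $(a_1,a_2,a_3)$ with all $a_i>0$,
\begin{align*}
\av1&=N_{0,3}(a_1,a_2,a_3),\\
\av{a_1-m_{13}}&=K(a_1,a_3-a_2)+K(a_1,a_3+a_2),\\
\av{a_1-m_{12}-m_{13}}&=2K(a_1,a_2+a_3).
\end{align*}
\end{prop}

\begin{proof}
Let $\Sigma$ be the pair of pants itself with collars attached, and let $\ell_i=a_i$. Consider the permutations in which no arc is homotopic into the boundary. By Proposition~\ref{prop:glue}, the sum of $\wt(w)f(w|_P)$ over their twist orbits is
\begin{equation}\label{eq:first}
a_1a_2a_3\,(1-q)^{-a_1-a_2-a_3}\av f .
\end{equation}
We compute the same sum on a different track.

\emph{The track.} The surface retracts onto a graph with two vertices and three edges $e_{12},e_{23},e_{31}$, where $e_{ij}$ lies between boundaries $i$ and $j$. Replace each vertex by a triangle with three cusps. Call the edge of a triangle that faces boundary $i$ its \emph{side $i$}. There is a closed train path parallel to each boundary, and we call \emph{forward} its direction that has the triangles on the left. Name the triangles $\Delta$ and $\Delta'$ so that the $i$th forward path crosses $\Delta$ from $e_{i-1,i}$ to $e_{i,i+1}$, with indices modulo $3$.

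Choose signs $\sigma=(\sigma_1,\sigma_2,\sigma_3)$. Attach the $2a_i$ legs of boundary $i$ to side $i$ of $\Delta$, so that the long region along the rest of that boundary is white. Bend them so that a path can exit through them when it runs forward if $\sigma_i=1$, and when it runs backward if $\sigma_i=-1$.

Train paths lift to reduced paths in a trivalent tree. Distinct train paths are therefore not homotopic, and the hypothesis of Lemma~\ref{lem:carried} holds. Every closed strand is a train path. No train path between marked points is homotopic into the boundary. Every other arc becomes a train path once its ends are twisted far enough in the directions $\sigma$.

The regions between consecutive legs have one cusp and two right angles, so they have Euler measure $0$. Let $c$ and $c'$ be the levels of $\Delta$ and $\Delta'$. Theorem~\ref{thm:taut} and Lemma~\ref{lem:squeeze} give
\[
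\wt(w)=q^{\pa(C)+\binom c2+\binom{c'}2}s^{1-c-c'}.
\]

\emph{The flows.} On side $i$ of $\Delta'$, let the backward flow be $t_i$. The forward flow is then $t_i+c'$. At the start of side $i$ of $\Delta$, let the backward and forward flows be $t_i+d_i$ and $t_i+d_i+c$. At the end of that side both are smaller by $\sigma_ia_i$. Conservation along $e_{i,i+1}$, in either direction, reads $d_i+d_{i+1}=\sigma_ia_i+c'-c$. These three equations have a unique solution. It is integral if and only if $c'-c\equiv a_1+a_2+a_3$, and
\[
d_1=\frac{\sigma_1a_1-\sigma_2a_2+\sigma_3a_3+c'-c}2 .
\]
The twist along boundary $i$ in the direction $\sigma_i$ increases $t_i$ by $a_i$ and fixes $c$ and $c'$. We apply Lemmas~\ref{lem:limit} and~\ref{lem:GR} for each pair $(c,c')$. As all $t_i\to\infty$, each of the six merges at the cusps of the triangles contributes $1/(q)_\infty$, and each source contributes $1/(1-q)$. Comparing with \eqref{eq:first} and using Lemma~\ref{lem:H}, we get $\av1=E_{a_1+a_2+a_3}$. This is the first formula.

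Now consider the passages along $e_{31}$ from $\Delta$ to $\Delta'$. Let $u^\sigma$ be the number of those that come from side $1$ and go to side $3$. Let $v^\sigma$ be the number of those that come from side $3$ and go to side $1$. Then $u^\sigma-v^\sigma=d_1$. By the second part of Lemma~\ref{lem:GR}, prescribing their values $u$ and $v$ replaces one factor $1/(q)_\infty$ by $q^{uv}/((q)_u(q)_v)$. We show below that $u^\sigma$ is a function of the multiset of $w|_P$. Lemma~\ref{lem:H} then gives
\begin{equation}\label{eq:u}
\av{u^\sigma}=H(\sigma_1a_1-\sigma_2a_2+\sigma_3a_3).
\end{equation}

\emph{The seams.} In the trivalent tree, each lift of a boundary component runs beside a bi-infinite path, which we call a \emph{boundary line}. Extend each lifted arc at both ends along its boundary line, in the direction $\sigma_i$, instead of leaving through the leg. This does not change $u^\sigma$. The extended path is determined by the two boundary lines, that is, by the orthogeodesic. So $u^\sigma$ is indeed a function of the multiset.

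Fix a lift of $e_{31}$, lying on boundary lines $F_1$ and $F_3$. Let $X$ be the set of ends of the tree reached from this edge through side $1$ of $\Delta$. Let $Y$ be the set of ends reached through side $3$ of $\Delta'$. Then $u^\sigma$ counts the extended lifts that go from $X$ to $Y$. Among the boundary lines over boundaries $1$ and $3$, only $F_1$ has exactly one end in $X$, and only $F_3$ has exactly one end in $Y$. In both cases it is the forward end.

The contribution of a lift to $u^\sigma$ is therefore independent of $\sigma_1$ unless the lift starts on $F_1$, and independent of $\sigma_3$ unless it ends on $F_3$. The lifts from $F_1$ to $F_3$ correspond to the seam, and they contribute exactly when $\sigma_1=\sigma_3=1$. Hence
\[
m_{13}=\sum_{\sigma_1,\sigma_3=\pm1}\sigma_1\sigma_3\,u^{(\sigma_1,1,\sigma_3)}.
\]
By \eqref{eq:u}, $\av{m_{13}}=K(a_1,a_2-a_3)-K(a_1,a_2+a_3)$. Exchanging the labels $2$ and $3$ gives $\av{m_{12}}$. Finally, $\av{a_1}=K(a_1,a_2-a_3)+K(a_1,a_3-a_2)$ by Lemma~\ref{lem:H}. The two remaining formulas follow.
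\end{proof}

\section{The recursion}\label{sec:rec}

In this section we pass from Dehn twists to the whole mapping class group. The argument is modelled on those of McShane \cite{McShane} and Mirzakhani \cite{Mirzakhani}, with the strands of $w$ in the role of the geodesics leaving a boundary component.

\subsection{A McShane identity for permutations}

Let $Y$ be a piece obtained by cutting $\Sigma^\circ$ along disjoint simple closed geodesics. Assume that $Y$ is not a pair of pants, and let $\beta$ be one of its boundary components. Consider the geodesic pairs of pants $P\subseteq Y$ whose first cuff is $\beta$. A cuff of $P$ is \emph{inner} if it is not a boundary component of $Y$. If $Y$ is a one-holed torus, the two inner cuffs are the two sides of one curve. Define
\[
\gap_P(w)=a_\beta(w)-\sum_{j\text{ inner}}m_{1j}(w|_P)\ \ge0 .
\]

\begin{lemma}\label{lem:McShane}
For every permutation $w$ we have $\sum_P\gap_P(w)=a_\beta(w)$.
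\end{lemma}

\begin{proof}
Each of the $a_\beta(w)$ passages of $w$ into $Y$ through $\beta$ determines an orthogeodesic $\rho$ of $Y$ that starts on $\beta$. This passage contributes $1$ to $\gap_P(w)$ unless the first segment of $\rho$ in $P$ is homotopic to a seam ending on an inner cuff. We show that it contributes for exactly one $P$. Let $\rho_0$ be the part of $\rho$ up to the first time that it meets itself or returns to $\partial Y$.

We claim that the passage contributes to $P$ if and only if $\rho_0$ misses the inner cuffs of $P$. If $\rho_0$ meets an inner cuff, the first segment is a simple arc between distinct cuffs, so it is homotopic to the seam. Conversely, suppose that the first segment is homotopic to a seam ending on an inner cuff. Two of its lifts that end on a common boundary geodesic meet it at equal angles, so they are disjoint. Any other two lifts have unlinked ends, because the seam is simple. Hence the segment is simple and $\rho_0$ reaches the inner cuff. This proves the claim.

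Let $\Lambda$ be the union of $\beta$, $\rho_0$, and the boundary component on which $\rho_0$ ends, if there is one. A regular neighborhood of $\Lambda$ is a pair of pants. The components of $Y\setminus\Lambda$ have piecewise geodesic boundary with interior angles at most $\pi$, and the exterior angles along each boundary curve add up to at most $2\pi$. By the Gauss--Bonnet formula none of them is a disk. Hence the neighborhood is isotopic to a geodesic pair of pants $P$. By convexity, the inner cuffs of $P$ lie in the interior of $Y\setminus\Lambda$, so they miss $\rho_0$. Any pair of pants with cuff $\beta$ whose inner cuffs miss $\rho_0$ contains a neighborhood of $\Lambda$ as an essential subsurface. It is therefore equal to $P$.
\end{proof}

\subsection{Proof of the main theorem}

Let $\Gamma$ be a system of disjoint oriented simple closed geodesics that contains the boundary curves of $\Sigma^\circ$. Let $\Mod_\Gamma\subseteq\Mod(\Sigma)$ be the subgroup that fixes each oriented curve of $\Gamma$. Fix positive integers $a_\alpha$ for $\alpha\in\Gamma$, with $L_1,\dots,L_n$ on the boundary. For each piece $P$ of $\Sigma^\circ\setminus\Gamma$ that is a pair of pants, fix a nonnegative function $f_P$ as before. For each other piece $Y$, order its boundary components arbitrarily. Let $N_Y$ be the series $N_{g',n'}$ for the type of $Y$, evaluated at the corresponding integers $a_\alpha$.

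\begin{prop}\label{prop:induction}
With the convention $1/\infty=0$, the sum over the $\Mod_\Gamma$-orbits of permutations with $a_\alpha(w)=a_\alpha$ for all $\alpha\in\Gamma$ is
\[
\sum_w\frac{\wt(w)}{|\Stab_{\Mod_\Gamma}(w)|}\prod_Pf_P(w|_P)=\prod_{i=1}^n[z^{L_i}]x(z)^{\ell_i}\prod_{\alpha\in\Gamma}a_\alpha\prod_P\av{f_P}\prod_YN_Y .
\]
\end{prop}

\begin{proof}
We use descending induction on the number of curves in $\Gamma$. If $\Gamma$ is a pants decomposition, then $\Mod_\Gamma$ is generated by the Dehn twists along $\Gamma$, and the statement is Proposition~\ref{prop:glue}.

Otherwise choose a piece $Y$ that is not a pair of pants, and let $\beta$ be its first boundary component. Multiply the left side by $a_\beta=\sum_Q\gap_Q(w)$, where $Q$ runs over the pairs of pants in Lemma~\ref{lem:McShane}. If $Q$ has two inner cuffs, order them in both ways and give each ordering the weight $1/2$. For each $w$, only finitely many $Q$ have $\gap_Q(w)>0$. By the orbit-stabilizer formula, we obtain a sum over the orbits of pairs $(w,Q)$, weighted by the inverse of the order of the stabilizer of the pair.

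By the classification of surfaces, the $\Mod_\Gamma$-orbits of $Q$ are the following.
\begin{enumerate}
\item For each other boundary component of $Y$, there is one orbit in which it is the second cuff of $Q$.
\item If $Y$ has positive genus and is not a one-holed torus, there is one orbit with two inner cuffs and connected complement.
\item There is one orbit with two inner cuffs and disconnected complement for each ordered way of distributing the genus and the other boundary components between two pieces of negative Euler characteristic.
\item If $Y$ is a one-holed torus, there is a single orbit.
\end{enumerate}
In each case the stabilizer of $Q$ is $\Mod_{\Gamma'}$, where $\Gamma'$ is obtained by adding the inner cuffs to $\Gamma$. We split the sum according to the values of $a_\alpha(w)$ on the new curves. If one of these is $0$, the Dehn twist along that curve fixes $w$ and the term vanishes. Otherwise we apply the induction hypothesis to $\Gamma'$, with $f_Q=\gap_Q$ and with $f=1$ on any other new pair of pants.

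By Proposition~\ref{prop:pants}, cases (1), (2), and (3) give the three terms on the right side of \eqref{eq:rec}, and case (4) gives the second sum in \eqref{eq:base}. The total contribution of $Y$ is therefore $a_\beta N_Y$, as required.
\end{proof}

Since the ordering of the boundary components was arbitrary, $N_{g,n}$ is symmetric. The proof also shows that its coefficients are nonnegative.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:induction} with $\Gamma=\partial\Sigma^\circ$, taking $f=1$ if $\Sigma$ is a pair of pants, and sum over $L_1,\dots,L_n\ge1$. It remains to check that $1/|\Stab(w)|$ is $1$ if $w$ is filling and $0$ otherwise.

If $w$ is not filling, it is fixed by a Dehn twist, which has infinite order. Suppose that $w$ is filling. Its stabilizer permutes the finite nonempty set of pairs of pants with positive gap. Repeating this in the complement of one of them, we find that a subgroup of finite index fixes every oriented curve of a pants decomposition. This subgroup consists of products of twists, so it is trivial by Proposition~\ref{prop:glue}. Thus $\Stab(w)$ is finite. It is trivial because the mapping class group of a surface with nonempty boundary is torsion-free \cite[Corollary~7.3]{FM}.
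\end{proof}

\begin{example}
The sum in \eqref{eq:base} evaluates to
\[
L\,N_{1,1}(L)=\frac1{48}\sum_{m\equiv L}(L+m)\bigl((L+m)^2-4\bigr)\kappa_m .
\]
For $L=1$ this gives the formula for $Z_1(1)$ in the introduction. Its first term $q$ corresponds to three curves on the torus through one triple point, with the boundary inserted on one of them. For $q=0$ we get $Z_1(3)=1$ and $Z_1(4)=5s+5s^{-1}$. These count the rooted bicolored one-face maps on the torus with three and four edges.
\end{example}

\section{Theta functions and Weil--Petersson volumes}\label{sec:WP}

In this section we prove Theorem~\ref{thm:WP}. The analysis of the recursion is parallel to that in \cite{Norbury,DN,GMM}. We give weight $1$ to each $L_i$ and weight $j$ to $\mu_j^\pm$.

\begin{lemma}\label{lem:poly}
For fixed parities of the $L_i$, the series $N_{g,n}$ is a polynomial with rational coefficients in the $L_i^2$ and the $\mu^\pm_{2j}$. It is homogeneous of degree $h$ in the $\mu_{2j}^\pm$, and its monomials have weight at most $d$. Define $\beta_j$ by $\sum_j\beta_jt^j/j!=2\pi t/\sin(2\pi t)$. Under the substitution $L_i=0$, $\mu_j^+=2\beta_j$, $\mu_j^-=0$, the part of weight $d$ becomes $V_{g,n}$.
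\end{lemma}

\begin{proof}
Let $K_0$ be the kernel obtained by replacing $\kappa(z)$ by $1$. Then $K(L,b)=\sum_m\kappa_mK_0(L+m,b)$. Note also that
\[
K(L_1,a-L_j)+K(L_1,a+L_j)=K(L_1+L_j,a)+K(L_1-L_j,a).
\]
Let $\mathcal O$ be the space of functions $f(a)=f_+(a)+(-1)^af_-(a)$, where $f_\pm$ are odd polynomials. The corresponding series $\sum_{a\ge1}f(a)z^a$ are exactly the rational functions that have poles only at $\pm1$, vanish at $0$, and are invariant under $z\mapsto1/z$. This class is closed under products and contains $z^2/(1-z^2)^2$. Hence $\mathcal O$ is closed under convolution on the positive integers, which gives degree at most one more than the sum of the degrees. It is also closed under $f\mapsto\sum_{b\ge1}f(b)K_0(\,\cdot\,,b)$, which raises the degree by at most $2$.

Since $\kappa_m=\kappa_{-m}$, the map $f\mapsto\sum_m\kappa_mf(\,\cdot+m)$ preserves oddness. It also preserves weight, and it introduces one factor $\mu_{2j}^\pm$ in each term coming from $f_\pm$. The first two assertions now follow from \eqref{eq:base} and \eqref{eq:rec} by induction on $h$.

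Set $\mu_j^-=0$ and keep only the terms of top weight. Then only the leading poles at $z=1$ matter. The sums over $a$ and $b$ become integrals, and $K_0(L,b)$ becomes $\frac14\bigl((L-b)_+-(-L-b)_+\bigr)$, where $y_+=\max(y,0)$. The $\beta_j$ are the moments of $2X$, where $X$ is a standard logistic random variable, and $\mathbb E(y+X)_+=\log(1+e^y)$. After the substitution $\mu_j^+=2\beta_j$, we thus have $N_{0,3}=1$, and $K(L,b)$ is replaced by
\[
\log\frac{1+e^{(L-b)/2}}{1+e^{(-L-b)/2}} .
\]
With these replacements, \eqref{eq:base} and \eqref{eq:rec} are Mirzakhani's recursion for the Weil--Petersson volume polynomials \cite{Mirzakhani}, in the normalization of \cite{DN}. Their constant terms are the $V_{g,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WP}]
Part (1) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:poly}. For part (2), put $s=1$ and $q=e^{-\lambda}$, and let $\lambda\to0$ in a closed subsector of the right half-plane. By \eqref{eq:theta},
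\[
\kappa(z)=\frac{C(z)\,\Theta(z)\,\Theta(1/z)}{(q)_\infty^6},\qquad\text{where}\quad\Theta(z)=\sum_{c\in\ZZ}q^{\binom c2}z^c .
\]
Let $t$ range over a small complex disk around $0$. Poisson summation shows that $\Theta(e^{\lambda t})\sim\sqrt{2\pi/\lambda}$ and that $\Theta(-e^{\lambda t})$ is exponentially small in $1/|\lambda|$, uniformly in $t$. Moreover,
\[
C(\pm e^{\lambda t})=\prod_{j\ge1}\Bigl(1-\frac{\sinh^2(\lambda t)}{\sinh^2(\lambda j/2)}\Bigr)^{-1}\longrightarrow\frac{2\pi t}{\sin(2\pi t)} .
\]
It follows that $\mu^+_{2j}\sim2\beta_{2j}\lambda^{-2j}\cdot\pi\lambda^{-1}(q)_\infty^{-6}$, and that $\mu_{2j}^-/\mu_0^+$ is exponentially small. Lemma~\ref{lem:poly} gives $N_{g,n}(L)\sim\pi^hV_{g,n}\lambda^{-h-d}(q)_\infty^{-6h}$ for fixed $L$. Since $\sum_{L\ge1}L\binom{2\ell}{\ell-L}=\frac\ell2\binom{2\ell}\ell$, Theorem~\ref{thm:main} yields
\[
Z_g(\ell_1,\dots,\ell_n)\sim\pi^hV_{g,n}\,\lambda^{-h-d-|\ell|}\,(q)_\infty^{-6h}\prod_{i=1}^n\frac{\ell_i}2\binom{2\ell_i}{\ell_i},
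\]
where $(q)_\infty^{-6h}\sim(\lambda/2\pi)^{3h}e^{\pi^2h/\lambda}$.

We now use Ingham's Tauberian theorem \cite[Theorem~1.1]{BJM}. Suppose that a series $\sum_kb_kq^k$ converges for $|q|<1$, has nonnegative nondecreasing coefficients, and is asymptotic to $c\lambda^\gamma e^{A/\lambda}$ in every such sector, with $A>0$. Then
\[
b_k\sim\frac{c}{2\sqrt\pi}\Bigl(\frac Ak\Bigr)^{\gamma/2}A^{1/4}k^{-3/4}e^{2\sqrt{Ak}} .
\]
The coefficients of $Z_g$ are nondecreasing, because $(1-q)^{|\ell|}Z_g$ has nonnegative coefficients. Applying the theorem to $Z_g$ and to $(q)_\infty^{-6h}=\sum_kp_{6h}(k)q^k$, both with $A=\pi^2h$, and taking the ratio proves (2).
\end{proof}

\end{document}
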